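\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\operatorname{\overline{\lsp}}}

\title[KMS states via a transfer operator]{KMS states on generalised Bunce--Deddens algebras via a transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Robertson, Rout and Sims that lists the KMS states of the generalised Bunce--Deddens algebra of a finite strongly connected graph, and of its Toeplitz extension. The list is read off from one identity for a transfer operator, one family of Gibbs states, and the Perron--Frobenius theorem for the adjacency matrix and its powers. We also recover their simplicity criterion, by observing that a dense set of gauge automorphisms are inner.
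\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a graph algebra are governed by the adjacency matrix $A$ of the graph. When $A$ is irreducible, the gauge dynamics on the Cuntz--Krieger algebra has just one KMS state, and its inverse temperature is $\ln\rho(A)$ \cite{EFW}. The Toeplitz extension has, in addition, a whole simplex of KMS states at each larger inverse temperature \cite{EL,aHLRS}.

Kribs and Solel \cite{KS} attached to a graph $E$ and a sequence $\omega=(n_k)$ with $n_k\mid n_{k+1}$ a generalised Bunce--Deddens algebra $C^*(E,\omega)$ and a Toeplitz extension $\Tt(E,\omega)$. Both are direct limits of algebras of auxiliary graphs $E(n_k)$. Robertson, Rout and Sims presented these algebras by generators and relations, and found all their KMS states when $E$ is finite and strongly connected \cite[Theorem~6.1]{RRS}. In particular, the number of extremal states at the critical temperature is the greatest common divisor of $\omega$ and the period of $E$. Their proof determines the components of the graphs $E(n_k)$, assembles the adjacency matrices of these graphs into an operator on signed measures, and constructs states from subinvariant measures. At the critical temperature it calls on the classification of KMS states for reducible graphs.

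Here we prove the whole theorem directly from the defining relations, with none of these constructions. After fixing conventions in Section~\ref{sec:background}, we rewrite the relations in Section~\ref{sec:algebras} as a single covariance rule for an action of paths on the space $X=\varprojlim E^{<n_k}$. Summing over edges gives a transfer operator $L$ on $C(X)$.

Section~\ref{sec:KMS} contains the theorem and its proof. If $p$ is the projection that generates the kernel of $\Tt(E,\omega)\to C^*(E,\omega)$, then every KMS$_\beta$ state satisfies
\[
\phi(pf)=\phi(f-e^{-\beta}Lf)\qquad\text{for } f\in C(X).
\]
We use this identity three times. Evaluated at an eigenfunction of $L$, it tells us which $\beta$ can occur and which states factor through $C^*(E,\omega)$. For $\beta>\ln\rho(A)$ we invert $1-e^{-\beta}L$, and for $\beta=\ln\rho(A)$ we obtain an eigenvector of $A^{n_k}$. The only states we have to construct are Gibbs states attached to points of $X$, because compactness and convexity supply the others. In Section~\ref{sec:simple}, which is not needed for the main theorem, we derive the simplicity criterion of \cite{RRS} without using topological graphs.

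Several of the ideas are borrowed. Describing KMS states by their restrictions to a coefficient algebra, and reaching the critical ones as limits, goes back to Exel and Laca \cite{EL} and Laca and Neshveyev \cite{LN}. Recovering a state from a corner such as $p\Tt(E,\omega)p$ is the method of Laca and Raeburn \cite{LR}; see \cite{AaHR,Kak} for related general results. The theorems of \cite{LN,Kak} would reduce our problem to one about measures on $X$, but would leave the critical measures to be counted, and we do not use them. Our representations are the summands of the path-space representation in \cite{RRS}, and the partition of $X$ that labels the critical states is also from there. The passage from $E(n)$ to $A^n$ has a $K$-theoretic counterpart in \cite[Section~4]{Rout}. What we contribute is the shorter argument: no result of \cite{RRS} is assumed. Statement numbers for \cite{RRS} refer to its arXiv version.

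\section{Background}\label{sec:background}

\subsection{Graphs}
Throughout, $E=(E^0,E^1,r,s)$ is a finite strongly connected directed graph with no sources, and $\omega=(n_k)_{k=1}^\infty$ is a sequence of positive integers, each dividing the next. As in \cite{Rae}, paths $\mu=e_1\cdots e_n$ satisfy $s(e_i)=r(e_{i+1})$, and vertices are paths of length $0$. The symbols $E^*$, $E^n$ and $E^{<n}$ stand for the sets of all paths, of paths of length $n$, and of paths of length less than $n$. A vertex on the left prescribes the range and one on the right prescribes the source, so the adjacency matrix $A$ satisfies $A^n(v,w)=|vE^nw|$. Its spectral radius is denoted $\rho$.

A \emph{Toeplitz--Cuntz--Krieger family} consists of mutually orthogonal projections $q_v$ and partial isometries $t_e$ with $t_e^*t_e=q_{s(e)}$ and $\sum_{e\in vE^1}t_et_e^*\le q_v$. The $t_e$ then have orthogonal ranges. Put $t_v=q_v$ and $t_{e_1\cdots e_n}=t_{e_1}\cdots t_{e_n}$. Each $t_\nu^*t_\mu$ is zero or of the form $t_\lambda$ or $t_\lambda^*$, and it equals $\delta_{\mu,\nu}q_{s(\mu)}$ when $|\mu|=|\nu|$.

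\subsection{KMS states}
Given an action $\alpha$ of $\RR$ on a $C^*$-algebra and $\beta\in\RR$, a \emph{KMS$_\beta$ state} is an $\alpha$-invariant state $\phi$ such that $\phi(ab)=\phi(b\alpha_{i\beta}(a))$ for analytic $a$ and $b$. One need only test this on an invariant set of analytic elements with dense span. Invariance is automatic for $\beta\ne0$ \cite[Section~5.3.1]{BR}, so this is the convention of \cite{RRS}.

\subsection{Perron--Frobenius theory}
We use the following form of the Perron--Frobenius theorem \cite[Theorems~1.5 and~1.6]{Sen}: an irreducible nonnegative matrix has a strictly positive eigenvector for its spectral radius, and all its nonnegative eigenvectors are multiples of this one. Fix strictly positive vectors $\xi$ and $\eta$ with
\[
A\xi=\rho\xi,\qquad \|\xi\|_1=1,\qquad A^T\eta=\rho\eta .
\]

The \emph{period} $\Pp_E$ is the greatest common divisor of the lengths of the closed paths in $E$. Let $d=\gcd(\Pp_E,\omega)$ be the eventual value of $\gcd(\Pp_E,n_k)$. This value is attained exactly when $d\mid n_k$. The next lemma is standard.

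\begin{lem}\label{lem:period}
There is a map $c:E^0\to\ZZ/d\ZZ$ with $c(r(\lambda))=c(s(\lambda))+|\lambda|$ for all $\lambda\in E^*$. If $d\mid n_k$ and $l\in\ZZ$ satisfies $c(v)=c(w)+l$, then some $\lambda\in vE^*w$ has $|\lambda|\equiv l\pmod{n_k}$.
\end{lem}

\begin{proof}
Fix a vertex $v_0$. A single path in $v_0E^*v$ closes up every path in $vE^*v_0$, so all paths in $vE^*v_0$ have the same length modulo $d$. Call this residue $c(v)$. Then $c$ has the first property.

The lengths modulo $n_k$ of the paths in $wE^*w$ are closed under addition, so they form a subgroup $H$ of $\ZZ/n_k\ZZ$. For any closed path $\sigma$, choose $\mu\in wE^*r(\sigma)$ and $\nu\in r(\sigma)E^*w$; then $|\sigma|=|\mu\sigma\nu|-|\mu\nu|\in H$. Hence $H$ contains $\gcd(\Pp_E,n_k)=d$. Any path in $vE^*w$ has length congruent to $l$ modulo $d$, so appending a suitable path in $wE^*w$ gives $\lambda$.
\end{proof}

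The sets $\Lambda_j=c^{-1}(j)$ are nonempty because $E$ has paths of every length. Let $\xi^j$ be the vector that agrees with $\xi$ on $\Lambda_j$ and vanishes elsewhere. Since $A\xi^j$ is supported on $\Lambda_{j+1}$ and $\sum_jA\xi^j=\rho\xi$, we have
\begin{equation}\label{eq:rotate}
A\xi^j=\rho\,\xi^{j+1}\qquad\text{for }j\in\ZZ/d\ZZ.
\end{equation}

\section{The algebras and their path representations}\label{sec:algebras}

Let $[\mu]_n$ be the initial segment of $\mu$ whose length is the remainder of $|\mu|$ on division by $n$. Consider the compact space
\[
X=\varprojlim E^{<n_k}=\Big\{x\in\prod_k E^{<n_k}: x_k=[x_{k+1}]_{n_k}\text{ for all }k\Big\}.
\]
For $\tau\in E^{<n_k}$, let $\chi_{\tau,k}$ be the indicator function of $\{x:x_k=\tau\}$. These functions span a dense subspace of $C(X)$, even if we omit finitely many $k$. Write $r(x)$ for the common range of the $x_k$, and $1_v$ for the indicator function of $\{x:r(x)=v\}$.

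Since $[\lambda[\mu]_n]_n=[\lambda\mu]_n$, paths act on $X$ by
\[
(\lambda x)_k=[\lambda x_k]_{n_k}\qquad\text{for }\lambda\in E^*r(x),
\]
with $r(\lambda x)=r(\lambda)$ and $\mu(\lambda x)=(\mu\lambda)x$. For $f\in C(X)$, define $f_\lambda\in C(X)$ by $f_\lambda(x)=f(\lambda x)$ if $r(x)=s(\lambda)$, and $f_\lambda(x)=0$ otherwise.

\begin{dfn}\label{dfn:T}
The algebra $\Tt(E,\omega)$ is the universal $C^*$-algebra generated by a Toeplitz--Cuntz--Krieger family $(t,q)$ and the image of a homomorphism $\pi$ of $C(X)$ such that
\begin{equation}\label{eq:rel}
\pi(1_v)=q_v\qquad\text{and}\qquad t_e^*\pi(f)=\pi(f_e)t_e^*
\end{equation}
for all $v$, $e$ and $f$. It has unit $\sum_vq_v$. The algebra $C^*(E,\omega)$ is its quotient by the ideal generated by the projection $p=1-\sum_{e\in E^1}t_et_e^*$.
\end{dfn}

These are the relations of \cite[Definition~3.7]{RRS}. Indeed, the definition of the action gives
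\[
(\chi_{\tau,k})_e=
\begin{cases}
\chi_{\tau',k}&\text{if }\tau=e\tau',\\
\sum_{e\lambda\in E^{n_k}}\chi_{\lambda,k}&\text{if }\tau=r(e),\\
0&\text{otherwise,}
\end{cases}
\]
which are the three cases listed there. (The first relation is written there under the harmless normalisation $n_1=1$, for which $1_v=\chi_{v,1}$.) The gauge action $\gamma$ of $\TT$ fixes $\pi(C(X))$ and satisfies $\gamma_z(t_e)=zt_e$. The dynamics on both algebras is $\alpha_t=\gamma_{e^{it}}$.

\begin{lem}\label{lem:rep}
Let $x\in X$, and let $(h_\lambda)$ be the standard basis of $\ell^2(E^*r(x))$. There is a representation $\varsigma_x$ of $\Tt(E,\omega)$ on this space with
\[
\varsigma_x(t_e)h_\lambda=\delta_{s(e),r(\lambda)}h_{e\lambda},\qquad
\varsigma_x(\pi(f))h_\lambda=f(\lambda x)h_\lambda .
\]
It takes $p$ to the rank-one projection onto the span of $h_{r(x)}$.
\end{lem}

\begin{proof}
The operators assigned to the $t_e$ and the $\pi(1_v)$ form a Toeplitz--Cuntz--Krieger family, and the ranges of the former are together spanned by the $h_\lambda$ with $|\lambda|\ge1$. Both sides of the second relation in \eqref{eq:rel} send $h_{e\lambda}$ to $f(e\lambda x)h_\lambda$ and kill the remaining basis vectors.
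\end{proof}

As $\varsigma_x(\pi(f))h_{r(x)}=f(x)h_{r(x)}$, the map $\pi$ is injective, and from now on we omit it. Iterating \eqref{eq:rel} and taking adjoints gives
\begin{equation}\label{eq:cov}
t_\lambda^*f=f_\lambda t_\lambda^*,\qquad ft_\lambda=t_\lambda f_\lambda,\qquad t_\lambda^*ft_\lambda=f_\lambda .
\end{equation}
So the span of the elements $t_\mu ft_\nu^*$ is closed under multiplication, and
\begin{equation}\label{eq:span}
\Tt(E,\omega)=\clsp\{t_\mu ft_\nu^*:\mu,\nu\in E^*,\ f\in C(X)\}.
\end{equation}
Also $t_et_e^*f=t_ef_et_e^*=ft_et_e^*$. Hence $p$ commutes with $C(X)$, and
\begin{equation}\label{eq:gap}
pf=f-\sum_{e\in E^1}t_ef_et_e^*.
\end{equation}

Finally we partition $X$. For $k$ with $d\mid n_k$, put
\[
\kappa(x)=c(s(x_k))=c(r(x))-|x_k|\in\ZZ/d\ZZ .
\]
The second expression shows that $\kappa$ does not depend on $k$, and that
\begin{equation}\label{eq:kappa}
\kappa(\lambda x)=\kappa(x)\qquad\text{for }\lambda\in E^*r(x).
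\end{equation}
Let $Q_j\in C(X)$ be the indicator function of $\kappa^{-1}(j)$. This set contains $(v,v,\dots)$ for each $v\in\Lambda_j$, so it is nonempty.

\section{The KMS states}\label{sec:KMS}

The following is \cite[Theorem~6.1]{RRS}, together with formulas for the states. We write $\Mm_1^+(X)$ for the set of Borel probability measures on $X$.

\begin{thm}\label{thm:main}
Let $E$ be a finite strongly connected graph with no sources, let $\omega=(n_k)$ be a sequence of positive integers with $n_k\mid n_{k+1}$, and put $d=\gcd(\Pp_E,\omega)$.
\begin{enumerate}
\item\label{it:large} Let $\beta>\ln\rho$, and put $y(x)=\sum_{\lambda\in E^*r(x)}e^{-\beta|\lambda|}$. There is an affine homeomorphism $m\mapsto\phi_m$ from $\Mm_1^+(X)$ onto the set of KMS$_\beta$ states of $\Tt(E,\omega)$, given by
\[
\phi_m(t_\mu ft_\nu^*)=\delta_{\mu,\nu}\,e^{-\beta|\mu|}\int_X\frac1{y(x)}\sum_{\lambda\in s(\mu)E^*r(x)}e^{-\beta|\lambda|}f(\lambda x)\,dm(x).
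\]
\item\label{it:critical} There are exactly $d$ extremal KMS$_{\ln\rho}$ states $\phi^j$ of $\Tt(E,\omega)$, indexed by $j\in\ZZ/d\ZZ$. For $d\mid n_k$, $\tau\in E^{<n_k}$ and $\mu,\nu\in E^*r(\tau)$,
\begin{equation}\label{eq:phij}
\phi^j(t_\mu\chi_{\tau,k}t_\nu^*)=\delta_{\mu,\nu}\,\frac{d}{n_k}\,\rho^{-|\mu|-|\tau|}\,\xi^j_{s(\tau)} .
\end{equation}
\item\label{it:small} If $\beta<\ln\rho$, then $\Tt(E,\omega)$ has no KMS$_\beta$ state.
\item\label{it:factor} The KMS states of $\Tt(E,\omega)$ that factor through $C^*(E,\omega)$ are precisely those with inverse temperature $\ln\rho$.
\end{enumerate}
\end{thm}

By \eqref{eq:span}, an invariant state $\phi$ is KMS$_\beta$ if and only if
\begin{equation}\label{eq:KMS}
\phi(ab)=e^{-\beta(|\mu|-|\nu|)}\phi(ba)\qquad\text{for all }a=t_\mu ft_\nu^*\text{ and }b\in\Tt(E,\omega).
\end{equation}
Hence the set $K_\beta$ of KMS$_\beta$ states is convex and weak$^*$ compact. Moreover, if $\beta_l\to\beta$, then every weak$^*$ cluster point of a sequence $\phi_l\in K_{\beta_l}$ lies in $K_\beta$.

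\subsection{The transfer operator}
Define a positive operator $L$ on $C(X)$ by $Lf=\sum_{e\in E^1}f_e$. Its powers are
\[
(L^Nf)(x)=\sum_{\lambda\in E^Nr(x)}f(\lambda x).
\]
We regard $\eta$ as the strictly positive function $x\mapsto\eta_{r(x)}$ on $X$. The equation $A^T\eta=\rho\eta$ then reads $L\eta=\rho\eta$.

\begin{lem}\label{lem:identity}
Let $\phi\in K_\beta$. For $f\in C(X)$ and $\mu,\nu\in E^*$,
\begin{align}
\phi(t_\mu ft_\nu^*)&=\delta_{\mu,\nu}e^{-\beta|\mu|}\phi(fq_{s(\mu)}),\label{eq:restrict}\\
\phi(pf)&=\phi(f-e^{-\beta}Lf).\label{eq:key}
\end{align}
In particular, $\phi$ is determined by its restriction to $C(X)$.
\end{lem}

\begin{proof}
If $|\mu|\ne|\nu|$, invariance gives $\phi(t_\mu ft_\nu^*)=0$. If $|\mu|=|\nu|$, then \eqref{eq:KMS} gives $\phi(t_\mu ft_\nu^*)=e^{-\beta|\mu|}\phi(ft_\nu^*t_\mu)$. This proves \eqref{eq:restrict}. Applying $\phi$ to \eqref{eq:gap} and using \eqref{eq:restrict} gives \eqref{eq:key}.
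\end{proof}

\begin{prp}\label{prp:sign}
If $\phi\in K_\beta$, then $\beta\ge\ln\rho$. Moreover $\beta=\ln\rho$ if and only if $\phi(p)=0$, and this holds if and only if $\phi$ factors through $C^*(E,\omega)$.
\end{prp}

\begin{proof}
Taking $f=\eta$ in \eqref{eq:key} gives
\[
\phi(p\eta)=(1-e^{-\beta}\rho)\,\phi(\eta).
\]
Here $\phi(\eta)>0$ and $(\min\eta)p\le p\eta\le(\max\eta)p$. So $1-e^{-\beta}\rho\ge0$, with equality exactly when $\phi(p)=0$.

If $\phi(p)=0$, then $\phi(pb)=0$ for all $b$ by the Cauchy--Schwarz inequality. So \eqref{eq:KMS} gives $\phi(apb)=0$ for every spanning element $a$, and $\phi$ vanishes on the ideal generated by $p$. The converse is immediate.
\end{proof}

\subsection{Large inverse temperatures}
Fix $\beta>\ln\rho$. Since $L$ is positive and $1\le\eta/\min\eta$, we have $\|L^N\|=\|L^N1\|\le\rho^N\max\eta/\min\eta$. So the series
\[
R=\sum_{N=0}^\infty e^{-\beta N}L^N
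\]
converges in norm to $(1-e^{-\beta}L)^{-1}$. The function $y$ in Theorem~\ref{thm:main} is $R1$, so it is continuous and $y\ge1$.

\begin{lem}\label{lem:Gibbs}
For each $x\in X$ there is a state $\phi_{\beta,x}\in K_\beta$ such that $\phi_{\beta,x}(pf)=f(x)/y(x)$ for all $f\in C(X)$, and $\phi_{\beta,x}(Q_{\kappa(x)})=1$.
\end{lem}

\begin{proof}
The positive operator $D$ on $\ell^2(E^*r(x))$ given by $Dh_\lambda=e^{-\beta|\lambda|}h_\lambda$ has trace $y(x)$. So
\[
\phi_{\beta,x}(a)=y(x)^{-1}\Tr(\varsigma_x(a)D)
\]
is a state. For $a=t_\mu ft_\nu^*$, the operator $\varsigma_x(a)$ changes path lengths by $|\mu|-|\nu|$. Hence $\phi_{\beta,x}(a)=0$ unless $|\mu|=|\nu|$, which gives invariance. Also $D\varsigma_x(a)=e^{-\beta(|\mu|-|\nu|)}\varsigma_x(a)D$, which gives \eqref{eq:KMS} by the trace property. The formula for $\phi_{\beta,x}(pf)$ follows from Lemma~\ref{lem:rep}, and $\varsigma_x(Q_{\kappa(x)})=1$ by \eqref{eq:kappa}.
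\end{proof}

\begin{prp}\label{prp:large}
For $\phi\in K_\beta$, define a measure $m_\phi$ on $X$ by $\int f\,dm_\phi=\phi(pyf)$. Then
\begin{equation}\label{eq:recover}
\phi(f)=\int_X y^{-1}Rf\,dm_\phi\qquad\text{for }f\in C(X),
\end{equation}
and $\phi\mapsto m_\phi$ is an affine homeomorphism of $K_\beta$ onto $\Mm_1^+(X)$.
\end{prp}

\begin{proof}
The measure is positive because $p$ commutes with $C(X)$. Replacing $f$ by $Rf$ in \eqref{eq:key} gives $\phi(f)=\phi(pRf)$, which is \eqref{eq:recover}. Taking $f=1$ shows that $m_\phi$ has total mass $1$. By \eqref{eq:recover} and Lemma~\ref{lem:identity}, the map $\phi\mapsto m_\phi$ is injective. It is affine and weak$^*$ continuous, so it is a homeomorphism onto a compact convex subset of $\Mm_1^+(X)$. It sends $\phi_{\beta,x}$ to the point mass at $x$, so this subset is all of $\Mm_1^+(X)$.
\end{proof}

\subsection{The critical inverse temperature}
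Now the projections $Q_j$ play the role that $pC(X)$ played above.

\begin{prp}\label{prp:critical}
If $\phi\in K_{\ln\rho}$, $d\mid n_k$ and $\tau\in E^{<n_k}$, then
\begin{equation}\label{eq:critical}
\phi(\chi_{\tau,k})=\frac d{n_k}\,\rho^{-|\tau|}\sum_j\phi(Q_j)\,\xi^j_{s(\tau)}.
\end{equation}
The map $\phi\mapsto(\phi(Q_j))_j$ is an affine bijection of $K_{\ln\rho}$ onto the set of probability vectors indexed by $\ZZ/d\ZZ$.
\end{prp}

\begin{proof}
Write $n=n_k$. By Proposition~\ref{prp:sign} we have $\phi(p)=0$, so \eqref{eq:key} says that $\phi(Lf)=\rho\,\phi(f)$ for all $f$. We claim that
\[
L^{|\tau|}\chi_{\tau,k}=\chi_{s(\tau),k}\qquad\text{and}\qquad L^n\chi_{v,k}=\sum_{w\in E^0}A^n(v,w)\chi_{w,k}.
\]
Indeed, if $|\lambda|=|\tau|$, then $[\lambda x_k]_n=\tau$ exactly when $|x_k|=0$ and $\lambda=\tau$. If $|\lambda|=n$, then $[\lambda x_k]_n=v$ exactly when $|x_k|=0$ and $r(\lambda)=v$. This proves the claim. So the nonnegative vector $b_v=\phi(\chi_{v,k})$ satisfies
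\[
\phi(\chi_{\tau,k})=\rho^{-|\tau|}b_{s(\tau)}\qquad\text{and}\qquad A^nb=\rho^nb.
\]
By Lemma~\ref{lem:period} with $l=0$, the matrix $A^n$ is a direct sum of irreducible blocks indexed by the sets $\Lambda_j$. The Perron--Frobenius theorem for these blocks gives $b=\sum_jC_j\xi^j$ for some scalars $C_j$. To find them we sum over the $\tau\in E^{<n}$ with $s(\tau)\in\Lambda_j$, and use \eqref{eq:rotate}:
\[
\phi(Q_j)=C_j\sum_{l=0}^{n-1}\rho^{-l}\|A^l\xi^j\|_1=C_j\sum_{l=0}^{n-1}\|\xi^{j+l}\|_1=C_j\,\frac nd .
\]
This proves \eqref{eq:critical}. With Lemma~\ref{lem:identity}, it shows that the affine map $\phi\mapsto(\phi(Q_j))_j$ is injective.

Given $j$, choose $x$ with $\kappa(x)=j$, and let $\phi^j$ be a weak$^*$ cluster point of the states $\phi_{\beta,x}$ as $\beta\downarrow\ln\rho$. Then $\phi^j\in K_{\ln\rho}$ and $\phi^j(Q_j)=1$. So the range of our map contains every vertex of the simplex of probability vectors, and the map is onto.
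\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (\ref{it:small}) and (\ref{it:factor}) are contained in Proposition~\ref{prp:sign}. For part (\ref{it:large}), let $m\mapsto\phi_m$ be the inverse of the map in Proposition~\ref{prp:large}; the formula follows from \eqref{eq:restrict} and \eqref{eq:recover}. By Proposition~\ref{prp:critical}, the extreme points of $K_{\ln\rho}$ are the $d$ states $\phi^j$ with $\phi^j(Q_j)=1$. Equations \eqref{eq:restrict} and \eqref{eq:critical} give \eqref{eq:phij}, and hence part~(\ref{it:critical}).
\end{proof}

\begin{rmk}
The operator $A_\omega$ of \cite{RRS} is the adjoint of $L$, so the map in part (\ref{it:large}) is the one in \cite[Corollary~6.15]{RRS}. Two details differ from the arXiv version of that paper. First, Theorem~6.16 there has the constant $(\sum_{v\in\Lambda_j}\xi_v)^{-1}$ in place of our $d/n_k$. For a single loop that would give $\phi(1)=n_k$, whereas \eqref{eq:phij} agrees with the normalised measures of Lemma~6.8 there. Second, Proposition~6.7 there identifies $\rho$ with the norm of $A_\omega$. The norm is $\max_v|E^1v|$, which can be larger, but our bound on $\|L^N\|$ is all that is needed.
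\end{rmk}

\section{Simplicity}\label{sec:simple}

We finish by relating the critical states to the ideals of $C^*(E,\omega)$, as in \cite[Lemma~5.4 and Proposition~6.17]{RRS}. The use of inner automorphisms imitates the familiar proof that irrational rotation algebras are simple \cite[Section~VI.1]{Dav}. In this section $t_\mu$ and $f\in C(X)$ denote the images of these elements in $C^*(E,\omega)$.

\begin{prp}\label{prp:simple}
Suppose that $n_k\to\infty$. Then the $Q_j$ are nonzero central projections in $C^*(E,\omega)$, and each $Q_jC^*(E,\omega)$ is simple.
\end{prp}

\begin{proof}
The $Q_j$ are central by \eqref{eq:cov} and \eqref{eq:kappa}. They are nonzero because $\phi^j$ factors through $C^*(E,\omega)$ and $\phi^j(Q_j)=1$. As they are mutually orthogonal, it suffices to show that every nonzero closed ideal $I$ contains one of them.

If $\zeta^{n_k}=1$, then $u(x)=\zeta^{|x_k|}$ is a unitary in $C(X)$ with $u(ex)=\zeta u(x)$. So $ut_eu^*=\zeta t_e$, and $\gamma_\zeta=\operatorname{Ad}u$ is inner. Such $\zeta$ are dense in $\TT$, so $I$ is gauge invariant. Averaging a nonzero positive element of $I$ over $\gamma$ shows that $I$ has nonzero intersection with
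\[
F=\clsp\{t_\mu ft_\nu^*:|\mu|=|\nu|,\ f\in C(X)\}.
\]

Let $F_k=\lsp\{t_\mu\chi_{\tau,k}t_\nu^*:\tau\in E^{<n_k},\ \mu,\nu\in E^kr(\tau)\}$. The spanning elements multiply like matrix units, with one matrix block for each $\tau$. Since $p=0$ in $C^*(E,\omega)$, equation \eqref{eq:gap} shows that the $F_k$ increase and have dense union in $F$. The quotient map by $I$ is not isometric on $F$, so it fails to be injective on $F_k$ for all large $k$. Fix such a $k$ with $d\mid n_k$. Then $I$ contains a matrix unit $t_\mu\chi_{\tau,k}t_\mu^*$, and hence contains $\chi_{\tau,k}$.

Put $j=c(s(\tau))$, and take $\sigma\in E^{<n_k}$ with $s(\sigma)\in\Lambda_j$. Lemma~\ref{lem:period} with $l=-|\sigma|$ gives $\lambda\in s(\tau)E^*r(\sigma)$ such that $n_k$ divides $|\lambda\sigma|$. Then $[\tau\lambda\sigma]_{n_k}=\tau$, so \eqref{eq:cov} gives
\[
\chi_{\sigma,k}=\chi_{\sigma,k}\,t_{\tau\lambda}^*\chi_{\tau,k}t_{\tau\lambda}\in I .
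\]
Summing over $\sigma$ gives $Q_j\in I$.
\end{proof}

\begin{cor}
If $n_k\to\infty$, then the following are equivalent:
\begin{enumerate}
\item $\gcd(\Pp_E,\omega)=1$;
\item $C^*(E,\omega)$ is simple;
\item $(C^*(E,\omega),\alpha)$ has exactly one KMS state.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prp:simple}, $C^*(E,\omega)$ is a direct sum of $d$ simple algebras. By parts (\ref{it:critical}) and (\ref{it:factor}) of Theorem~\ref{thm:main}, its KMS states form a simplex with $d$ vertices.
\end{proof}

\end{document}
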